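\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\menu}{menu}

\begin{document}

\title[Denseness of Extreme Points in Screening]{A Short Proof that Extreme Points Are Dense in Multi-Dimensional Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahr and Niemeyer showed that, in linear screening problems with multi-dimensional types, the extreme points of the set of incentive-compatible mechanisms form a dense $G_\delta$ among the exhaustive mechanisms. This paper gives a short proof from textbook convexity. A given mechanism is approximated by fine simplicial menus, with no attempt to keep any constraint binding. Each of these menus determines a face of the set of mechanisms, and in the limit the faces contain only scaled and translated copies of the given mechanism. If that mechanism is exhaustive, it must be a limit of extreme points of the faces. The argument also applies to non-polyhedral allocation spaces. A separate dimension count recovers the bound on menu size for one-dimensional types.

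\bigskip
\noindent\textbf{JEL Codes:} D82, D86, C65

\noindent\textbf{Keywords:} Multi-Dimensional Types, Extreme Points, Exhaustive Mechanisms, Simplicial Polytopes
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A principal who screens an agent maximizes a linear functional over a convex set of incentive-compatible (IC) mechanisms. The extreme points of this set are therefore the natural candidates for an optimum. With one-dimensional types they are simple objects, such as posted prices. \citet{LN}, henceforth LN, showed that with multi-dimensional types they are abundant. An extreme point must be \emph{exhaustive}: its menu cannot be scaled or shifted while all binding feasibility constraints stay binding. LN's main theorem says that, up to an arbitrarily small perturbation, this is the only restriction.

This paper gives a simpler proof of that theorem in its full generality (Theorem~\ref{thm:main}). LN perturb a menu until it can be certified as an extreme point. The perturbed menu must be in general position, must keep touching enough facets of the allocation space, and must contain no item whose choosers disconnect the type space. Meeting these three demands at once takes two successive perturbation schemes. The certificate then takes a topological analysis of normal cones and indecomposability theorems for polytopes and unbounded polyhedra.

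The proof given here never certifies a particular menu. It has three steps.
\begin{enumerate}
\item Approximate the menu of a mechanism $x$ by simplicial polytopes, each of whose vertices is chosen by only a narrow range of types. These polytopes need not touch the boundary of the allocation space.
\item For each polytope, consider all mechanisms that pool the types it pools. They form a face of the set of IC mechanisms. A triangle is determined up to scale and position by its edge directions, and as a result every limit of members of these faces has the form $\lambda x+t$.
\item By a separation argument, $x$ is a mixture of limits of extreme points of the faces. An exhaustive $x$ is not a proper mixture of mechanisms $\lambda x+t$, so it is itself such a limit.
\end{enumerate}
The third step removes all bookkeeping of feasibility constraints. Passing to the limit in the second step removes the need to control menus near the boundary of the type space.

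The triangle argument goes back to \citet{Gale} and \citet{Shephard}, its use in screening is due to LN, and faces defined by pooling appear in \citet{MV}. What is new is the use of a sequence of collapsing faces in place of an explicit construction. No result of LN and no indecomposability theorem is assumed.

\subsection*{Structure of the Paper.}
Section~\ref{sec:notation} lists the textbook facts that are used. Sections~\ref{sec:model} and~\ref{sec:exhaustive} set up the model and exhaustiveness. Section~\ref{sec:main} states the results, and Section~\ref{sec:technical} presents the three lemmas behind the main theorem. Section~\ref{sec:literature} compares the argument with earlier work, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} proves the statements in their order of appearance.

\section{Notation and Mathematical Definitions}
\label{sec:notation}

We write $\interior$, $\cl$, $\conv$, and $\ext$ for interior, closure, convex hull, and set of extreme points, and $B$ for the closed unit ball of $\R^d$. A \textbf{face} of a convex set $X$ is a convex subset that contains both endpoints of every segment in $X$ whose relative interior it meets. Extreme points of a face are thus extreme points of $X$. A $d$-dimensional polytope in $\R^d$ is \textbf{simplicial} if its proper faces are simplices. The \textbf{support function} of a non-empty compact convex set $M\subset\R^d$ is $U_M(\theta)=\max_{a\in M}a\cdot\theta$.

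We use the following facts; see \citet[Chapter 1]{Schneider} for (F1), \citet[Lectures 2, 3, and 7]{Ziegler} for (F2), and \citet[Chapters 5 and 7]{AB} for (F3).
\begin{enumerate}
\item[(F1)] $U_M$ is convex and differentiable almost everywhere. Where it is differentiable, $\nabla U_M(\theta)$ is the unique maximizer of $a\cdot\theta$ over $M$. The non-empty compact convex subsets of a compact set in $\R^d$ form a compact space under the Hausdorff distance (Blaschke).
\item[(F2)] Let $P\subset\R^d$ be a $d$-dimensional polytope. The non-zero vectors $\theta$ for which every point of a given proper $k$-dimensional face maximizes $a\cdot\theta$ over $P$ form a convex set of dimension $d-k$. Any two edges at a vertex are linked by a sequence of edges at that vertex in which consecutive edges lie in a common two-dimensional face. (That is, the graph of the vertex figure is connected.)
\item[(F3)] In a normed space, a continuous linear functional attains its maximum over a non-empty compact convex set at an extreme point. A point outside such a set can be strictly separated from it by a continuous linear functional.
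\end{enumerate}

\section{Model and Preliminaries}
\label{sec:model}

The model is that of LN. The principal's objective plays no role and is omitted.

\subsection*{Allocations and Types.}
Allocations lie in a $d$-dimensional polytope $A\subset\R^d$, where $d\geq2$. Type $\theta\in\Theta\subset\R^d\setminus\{0\}$ values allocation $a$ at $a\cdot\theta$. The rays through $\Theta$ form a $d$-dimensional polyhedral cone $C$, possibly all of $\R^d$. Types are normalized either by $\|\theta\|=1$ or by $\theta_d=-1$. In both cases $\Theta$ is compact and carries the $(d-1)$-dimensional Hausdorff measure. Let
\[
\Omega=(\interior C)\setminus\{0\}.
\]
This set is open and path-connected, and it contains almost every type. We extend functions on $\Theta$ to be constant along rays, so that ``almost everywhere'' (a.e.) has the same meaning on $\Theta$ and on $\Omega$.

\subsection*{Mechanisms.}
A measurable map $x:\Theta\to A$ is an \textbf{IC mechanism} if
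\[
x(\theta)\cdot\theta\geq x(\theta')\cdot\theta\qquad\text{for all }\theta,\theta'\in\Theta.
\]
Mechanisms that agree a.e.\ are identified. The resulting convex set $\X$ is equipped with the norm $\|x\|_1=\int_\Theta\|x(\theta)\|\,d\theta$. The essential range of $x$ is its \textbf{menu}, written $\menu(x)$.

\subsection*{Menus and Indirect Utilities.}
For a non-empty compact convex set $M\subseteq A$, let $x_M\in\X$ give each type a favorite point of $M$, with ties broken lexicographically. By (F1), $x_M=\nabla U_M$ a.e.

\begin{lemma}
\label{lem:menus}
Each $x\in\X$ equals $x_M$ for $M=\conv\menu(x)$. If $M_n\to M$ in the Hausdorff distance, then $x_{M_n}\to x_M$ a.e.\ and in $L^1$. Consequently, $\X$ is compact.
\end{lemma}

The \textbf{indirect utility} of $x=x_M$ is the restriction of $U_M$ to $\Omega$. It is the only continuous function that equals $x(\theta)\cdot\theta$ a.e., so it depends affinely on $x$.

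\section{Feasibility Constraints and Exhaustive Mechanisms}
\label{sec:exhaustive}

Let $\F$ be the set of hyperplanes $H=\{a\mid a\cdot n_H=c_H\}$ spanned by the facets of $A$, with $n_H$ pointing outward. The constraints that \textbf{bind} at $x\in\X$ are
\[
\F(x)=\{H\in\F\mid H\cap\menu(x)\neq\emptyset\}.
\]

\begin{definition}[LN]
A mechanism $x\in\X$ is \textbf{exhaustive} if $x$ is the only mechanism $x'=\lambda x+t\in\X$, with $\lambda>0$ and $t\in\R^d$, for which $\F(x')\supseteq\F(x)$.
\end{definition}

Consider the linear subspace
\[
S(x)=\{\lambda x+t\mid\lambda\in\R,\ t\in\R^d\}
\]
of $L^1$, which has dimension at most $d+1$. The next statement, a reformulation of LN's Lemma~1, is all we need to know about exhaustiveness.

\begin{lemma}
\label{lem:exhaustive}
A mechanism $x\in\X$ is exhaustive if and only if it is an extreme point of $\X\cap S(x)$.
\end{lemma}

\section{Main Results}
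\label{sec:main}

Types are multi-dimensional when $d\geq3$. The following is LN's main theorem (their Theorem~2), together with its finite-menu refinement (their Corollary~2).

\begin{theorem}
\label{thm:main}
Let $d\geq3$. Then $\ext\X$ is contained in the set of exhaustive mechanisms and is a dense $G_\delta$ in that set. The extreme points with finite menus are already dense in it.
\end{theorem}

\begin{remark}
\label{rem:convex}
The facets of $A$ enter the proof only through Lemma~\ref{lem:exhaustive}. If the condition in that lemma is taken as the definition of exhaustiveness, then Theorem~\ref{thm:main} and its proof hold unchanged for every compact convex $A$ with non-empty interior.
\end{remark}

\subsection{Additional Results}

LN contrast their main theorem with a bound for one-dimensional types (their Theorem~1), which they deduce from a classification of planar menus. The bound also follows from a direct count, independent of the proof of Theorem~\ref{thm:main}.

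\begin{theorem}
\label{thm:plane}
Let $d=2$. An extreme point of $\X$ is exhaustive, and its menu has at most $|\F|$ items.
\end{theorem}

\section{Technical Results}
\label{sec:technical}

\subsection{Menus with Small Cells}

For a vertex $a$ of a $d$-dimensional polytope $P\subseteq A$, define its \textbf{cell}
\[
N(a)=\{\theta\in\R^d\setminus\{0\}\mid a\cdot\theta=U_P(\theta)\}.
\]
Cells are convex and $d$-dimensional, and they form a finite closed cover of $\R^d\setminus\{0\}$. If $N(a)$ meets $\Omega$, then $N(a)\cap\Omega$ is convex with non-empty interior.

Cells that reach the boundary of $C$ are the source of difficulty. Such a cell may cut the type space into pieces whose allocations can be rescaled independently. Rounding a menu before discretizing it confines these cells to a vanishing boundary layer.

\begin{lemma}
\label{lem:small}
Every non-empty compact convex set $M\subseteq A$ is the Hausdorff limit of simplicial polytopes $P_n\subseteq A$ with the following property. For each compact $\Gamma\subset\Omega$ and all large $n$, every cell of $P_n$ that meets $\Gamma$ is contained in $\Omega$.
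\end{lemma}

\subsection{Faces and Their Limits}

Let $G(P)$ be the set of $z\in\X$ that are a.e.\ constant on $N(a)\cap\Omega$ for each vertex $a$ of $P$. When $N(a)$ meets $\Omega$, we write $z_a$ for this constant. Away from the boundary layer, a member of $G(P)$ can only scale and translate $P$.

\begin{lemma}
\label{lem:face}
Let $P\subseteq A$ be a simplicial polytope.
\begin{enumerate}
\item[(a)] $G(P)$ is a compact face of $\X$. It contains $x_P$, and its members have finite menus.
\item[(b)] Let $d\geq3$, and let $\Gamma\subset\Omega$ be a connected set such that every cell meeting $\Gamma$ is contained in $\Omega$. For each $z\in G(P)$ there are $\lambda\in\R$ and $t\in\R^d$ such that $z_a=\lambda a+t$ whenever $N(a)$ meets $\Gamma$.
\end{enumerate}
\end{lemma}

The assumption $d\geq3$ is needed only here. It makes the two-dimensional faces of $P$ proper faces, and hence triangles. As the boundary layer vanishes, part (b) becomes a statement about almost all types.

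\begin{lemma}
\label{lem:limit}
Let $d\geq3$, let $x=x_M$ be non-constant, and let $(P_n)$ be as in Lemma~\ref{lem:small}. If $z_n\in G(P_n)$ and $z_n\to z$ in $L^1$ along a subsequence, then $z\in S(x)$.
\end{lemma}

\section{Related Literature}
\label{sec:literature}

The closest work is LN, to whom the model, the notion of exhaustiveness, and both theorems are due.\footnote{Result numbers refer to the revised version of LN, which uses the non-separation condition.} Their proof of Theorem~\ref{thm:main} identifies mechanisms with possibly unbounded convex sets. It shows that a finite menu in general position is indecomposable exactly when it is non-separating (their Lemma~6), relying on \citet{Shephard} and \citet{Smilansky}. It then moves menus into general position along faces of $A$ (their Corollary~1) and splits separating items one at a time (their Corollary~2), checking exhaustiveness at each stage. None of these steps is needed here. Lemmas~\ref{lem:menus} and~\ref{lem:exhaustive} and the standard $G_\delta$ argument have counterparts in LN and are reproved for completeness. LN's longer route does give something that ours does not, namely an explicit test for a given menu to be extreme (their Theorem~3).

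Lemma~\ref{lem:face}(b) is a local form of the classical argument that simplicial polytopes of dimension at least three are indecomposable; see \citet{Gale}, \citet{Shephard}, and \citet[Section 3.2]{Schneider}. The method of propagating edge ratios was developed further by \citet{Kallay} and, recently, by \citet{PP}. \citet{Johansen} and \citet{Bronshtein} proved denseness results for extremal convex functions, in a setting without feasibility constraints.

For the multi-good monopoly problem, \citet{MV} study faces determined by the market segments of a mechanism, which are close relatives of $G(P)$. The separation step in the proof of Theorem~\ref{thm:main} is modeled on Milman's converse to the Krein--Milman theorem; see \citet[Section 1]{Phelps}. The proof of Theorem~\ref{thm:plane} combines the length measure of a planar convex body with the constraint counting familiar from moment problems \citep{Winkler}. \citet{LNP} address a complementary question, showing that optimal monopoly menus are infinite for generic type distributions.

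\section{Conclusion}
\label{sec:conclusion}

Denseness of extreme points can be proved without exhibiting any of them. With multi-dimensional types, fine simplicial menus leave only scale and position free in the limit, and exhaustiveness is exactly the condition that pins these down. Incentive and feasibility constraints can therefore be handled one after the other, which is also why the shape of the allocation space does not matter.

\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Proofs for Sections \ref{sec:model} and \ref{sec:exhaustive}}

\begin{proof}[Proof of Lemma~\ref{lem:menus}]
By IC, type $\theta$ weakly prefers $x(\theta)$ to every point of $\cl x(\Theta)\supseteq\menu(x)$. Also $x(\theta)\in\menu(x)$ a.e. So $x(\theta)$ is a.e.\ a favorite point of $M=\conv\menu(x)$, and $x=x_M$ by (F1).

If $M_n\to M$, then every limit point of $x_{M_n}(\theta)$ lies in $M$ and gives $\theta$ the utility $\lim U_{M_n}(\theta)=U_M(\theta)$. By (F1), $x_{M_n}\to x_M$ a.e., and hence in $L^1$ by bounded convergence. Thus $\X$ is a continuous image of a compact space.
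\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exhaustive}]
Let $M=\conv\menu(x)$, so that $H\in\F(x)$ if and only if $U_M(n_H)=c_H$. Take $w=\mu x+t\in S(x)$ and $s\in\R$ with $1+s\mu>0$. Then $x+sw$ is the choice function of $(1+s\mu)M+st$. It belongs to $\X$ if and only if
\begin{equation}
\label{eq:feasible}
U_M(n_H)+s\bigl(\mu U_M(n_H)+t\cdot n_H\bigr)\leq c_H\qquad\text{for all }H\in\F,
\end{equation}
and its binding constraints are those for which equality holds. Consider the condition
\begin{equation}
\label{eq:direction}
\text{some }w=\mu x+t\neq0\text{ has }\mu c_H+t\cdot n_H=0\text{ for all }H\in\F(x).
\end{equation}
Under \eqref{eq:direction}, for all small $|s|$ the mechanism $x+sw$ lies in $\X\cap S(x)$ and keeps $\F(x)$ binding. So $x$ is neither exhaustive nor extreme in $\X\cap S(x)$.

Conversely, if $x$ is not exhaustive, then \eqref{eq:feasible} holds with equality on $\F(x)$ for $s=1$ and some $w\neq0$. If $x$ is not extreme in $\X\cap S(x)$, then \eqref{eq:feasible} holds for some $w\neq0$ and all small $s$ of both signs. Either case gives \eqref{eq:direction}.
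\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extreme points are exhaustive by Lemma~\ref{lem:exhaustive}. The set $\X\setminus\ext\X$ is the union over $k\in\mathbb{N}$ of the compact sets
\[
\bigl\{\tfrac12(x'+x'')\bigm| x',x''\in\X,\ \|x'-x''\|_1\geq1/k\bigr\}.
\]
So $\ext\X$ is a $G_\delta$ in $\X$, and hence in the set of exhaustive mechanisms.

For denseness, let $x=x_M$ be exhaustive. If $x$ is constant, then $\X\cap S(x)$ consists of the constant mechanisms. By Lemma~\ref{lem:exhaustive}, the value of $x$ is a vertex of $A$, so $x$ is itself an extreme point with a finite menu.

Otherwise, take $(P_n)$ from Lemma~\ref{lem:small} and let
\[
Z=\bigcap_{m\geq1}\cl\bigcup_{n\geq m}\ext G(P_n)
\]
be the set of limit points of sequences $z_n\in\ext G(P_n)$. By Lemma~\ref{lem:face}(a), each such $z_n$ is an extreme point of $\X$ with a finite menu. It therefore suffices to show that $x\in Z$.

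The set $Z$ is non-empty and compact, and $Z\subseteq\X\cap S(x)$ by Lemma~\ref{lem:limit}. Since $S(x)$ is finite-dimensional, $\conv Z$ is compact. Let $L$ be any continuous linear functional on $L^1$, and let $z_n\in\ext G(P_n)$ maximize $L$ over $G(P_n)$. Then
\[
L(z_n)\geq L(x_{P_n})\longrightarrow L(x),
\]
so a limit point $z\in Z$ of $(z_n)$ satisfies $L(z)\geq L(x)$. No functional strictly separates $x$ from $\conv Z$, and thus $x\in\conv Z$. But $x$ is extreme in $\X\cap S(x)$ by Lemma~\ref{lem:exhaustive}. Hence $x\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Exhaustiveness follows from Lemma~\ref{lem:exhaustive}. Parametrize the rays of $\Omega$ by $e(s)=(\cos s,\sin s)$, $s\in I$. Here $I$ is either the circle, in which case we set $j=0$, or an open interval of length at most $\pi$, in which case we set $j=1$.

\emph{Incentives.} For $x=x_M$ and $u=U_M\circ e$, we have $x=ue+u'e'$ a.e. Hence $dx=e'\,d\mu$, where $\mu=u+u''$ is a finite non-negative measure because $U_M$ is convex on $\R^2$. We take $x$ right-continuous. Conversely, any right-continuous $z:I\to\R^2$ with $dz=e'\,d\nu$, for a finite measure $\nu\geq0$, satisfies IC. Indeed, for $|r-s|\leq\pi$,
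\[
(z(s)-z(r))\cdot e(s)=\int_r^s\sin(s-q)\,d\nu(q)\geq0.
\]
If $j=1$, the two boundary types receive the limits $z_\pm$ of $z$ at the ends of $I$.

\emph{Feasibility.} For such $z$, the function $z\cdot n_H$ rises and falls with $e\cdot n_H$. If $n_H$ is a positive multiple of $e(s)$ for some $s\in I$, constraint $H$ reduces to $z(s)\cdot n_H\leq c_H$. Otherwise $j=1$ and $e\cdot n_H$ has no local maximum in $I$, so constraint $H$ reduces to the two inequalities $z_\pm\cdot n_H\leq c_H$. If $j=1$ and $x$ is non-constant, then $x_+-x_-=\int e'\,d\mu\neq0$, since $e'(I)$ lies in an open halfplane. At most one line $H$ then contains both $x_+$ and $x_-$. So at most $|\F|+j$ of these finitely many linear inequalities bind at a non-constant $x$.

\emph{Counting.} Suppose $|\menu(x)|>|\F|$. Since $x$ is constant on each arc outside the support of $\mu$, this support has at least $|\F|+1-j$ points. Partition $I$ into $|\F|+1-j$ Borel sets of positive $\mu$-measure. Consider the right-continuous maps $w$ with $dw=fe'\,d\mu$, where $f$ is constant on each of these sets. Such a map is specified by $f$ and an initial value in $\R^2$, subject to two closing equations if $j=0$. These maps thus form a space of dimension at least $|\F|+j+1$. Some non-zero $w$ in it leaves all binding inequalities unchanged. Then $x\pm\varepsilon w\in\X$ for small $\varepsilon>0$, so $x\notin\ext\X$.
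\end{proof}

\subsection{Proofs for Section \ref{sec:technical}}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Fix a ball $o+\rho B\subseteq A$ with $\rho>0$. Let
\[
Q_n=(1-\tfrac1n)M+\tfrac1n o,\qquad r_n=\rho/n,\qquad K_n=Q_n+r_nB\subseteq A.
\]
Choose a finite $(r_n/n)$-net in $K_n$ that has more than $d$ points, no $d+1$ of them on a hyperplane. This is possible because $K_n$ is the closure of its interior, so the points can be picked one at a time, each avoiding finitely many hyperplanes. The convex hull $P_n$ of the net is simplicial, and $P_n\subseteq K_n\subseteq P_n+(r_n/n)B$. In particular, $P_n\to M$.

Write a vertex of $P_n$ as $a=q+r_nu$ with $q\in Q_n$ and $u\in B$. Every unit vector $\theta\in N(a)$ satisfies
\[
U_{Q_n}(\theta)+r_n\,u\cdot\theta\ \geq\ a\cdot\theta\ =\ U_{P_n}(\theta)\ \geq\ U_{Q_n}(\theta)+r_n-r_n/n.
\]
Hence $u\cdot\theta\geq1-1/n$ and $\|\theta-u\|^2\leq2/n$. The unit vectors of any one cell are therefore within $2\sqrt{2/n}$ of each other. For large $n$, the closed neighborhood of this radius around the compact set $\{\theta/\|\theta\|\mid\theta\in\Gamma\}$ lies in $\Omega$. The claim follows because cells and $\Omega$ are invariant under positive scaling.
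\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:face}]
(a) The set $G(P)$ is the intersection of $\X$ with a finite-dimensional subspace of step functions that contains $x_P$. So it is compact and convex, and its members have finite menus. Suppose $z\in G(P)$ is a proper mixture of $z',z''\in\X$. On each set $N(a)\cap\Omega$, the indirect utility of $z$ is linear and is a proper mixture of the convex indirect utilities of $z'$ and $z''$. Both are therefore affine there, and their gradients $z'$ and $z''$ are a.e.\ constant. Thus $G(P)$ is a face.

(b) \emph{Edges.} By continuity, the indirect utility of $z$ equals $z_b\cdot\theta$ on all of $N(b)\cap\Omega$. Let $bc$ be an edge of $P$ such that $N(b)\cap N(c)$ meets $\Omega$. Then $z_b-z_c$ is orthogonal to $N(b)\cap N(c)\cap\Omega$, which spans the hyperplane $(b-c)^\perp$ by (F2). So the edge has a \emph{ratio} $\lambda_{bc}\in\R$, defined by
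\[
z_b-z_c=\lambda_{bc}(b-c).
\]

\emph{Vertices.} Let $a$ be a vertex with $N(a)\subseteq\Omega$. Since $d\geq3$, any two-dimensional face at $a$ is a triangle $abc$, and $N(a)\cap N(b)\cap N(c)$ is a non-empty subset of $\Omega$. All three edges therefore have ratios, and
\[
\lambda_{ab}(a-b)+\lambda_{bc}(b-c)+\lambda_{ca}(c-a)=0.
\]
As $a,b,c$ are not collinear, the three ratios coincide. By (F2), all edges at $a$ then have a common ratio $\lambda_a$. So the map $h_a(v)=z_a+\lambda_a(v-a)$ sends $a$ to $z_a$ and each neighbor $b$ of $a$ to $z_b$.

\emph{Propagation.} Suppose two distinct cells $N(a)$ and $N(b)$ share a point of $\Gamma$. Then $a$ and $b$ lie in a proper face of $P$, which is a simplex, so they are neighbors. The maps $h_a$ and $h_b$ are both of the form $v\mapsto\lambda v+t$ and agree at $a$ and at $b$, so they are equal. The sets $N(a)\cap\Gamma$ form a finite closed cover of the connected set $\Gamma$. Hence $h_a$ is the same map for all cells that meet $\Gamma$.
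\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Write $y_n=x_{P_n}$, and pass to a subsequence along which $z_n\to z$ a.e. Almost every $\theta\in\Omega$ is \emph{regular} in the following sense: $y_n(\theta)\to x(\theta)$, $z_n(\theta)\to z(\theta)$, and for every $n$ the point $a=y_n(\theta)$ is a vertex of $P_n$ with $z_n(\theta)=(z_n)_a$. Since $x$ is non-constant, we can fix regular $\theta_0,\theta_1$ with $x(\theta_0)\neq x(\theta_1)$.

Let $\theta_2$ be any regular point, and let $\Gamma\subset\Omega$ be a compact path through $\theta_0,\theta_1,\theta_2$. By Lemmas~\ref{lem:small} and~\ref{lem:face}(b), for all large $n$ there are $\lambda_n$ and $t_n$ with
\[
z_n(\theta_i)=\lambda_n\,y_n(\theta_i)+t_n\qquad(i=0,1,2).
\]
Because $x(\theta_0)\neq x(\theta_1)$, the equations for $i=0,1$ force $(\lambda_n,t_n)$ to converge to the unique pair $(\lambda,t)$ with $z(\theta_i)=\lambda x(\theta_i)+t$ for $i=0,1$. This pair does not depend on $\theta_2$. The equation for $i=2$ gives $z(\theta_2)=\lambda x(\theta_2)+t$ in the limit. Hence $z=\lambda x+t$ a.e.
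\end{proof}

\end{document}
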